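\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bt}{{\boldsymbol\tau}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\title{Hypocoercivity and hypocontractivity for all A-stable one-step methods}
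\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Semi-dissipative evolution equations in a Hilbert space are discretized by an arbitrary A-stable one-step method with arbitrary step sizes. For bounded generators, the hypocontractivity index of the scheme is determined, and so is the exact asymptotic decay of the discrete propagator norm, uniformly in the number of steps. Depending on the hypocoercivity index $m$, this decay is governed either by a Pad\'e error constant or by the numerical viscosity. It agrees with the continuous-time decay if and only if the method has order at least $2m+1$. For unbounded generators, we characterize the methods that inherit the energy decay of every contraction semigroup, and we find the optimal time scale on which they do so.
\end{abstract}

\section{Introduction}

We study time discretizations of the initial value problem
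\begin{equation}\label{ode}
 \dot x=-Bx,\quad x(0)=x^0,\quad t>0,
\end{equation}
where $-B$ generates a contraction semigroup on a Hilbert space $\HH$. For bounded $B$ this means that the Hermitian part $B_H$ is positive semidefinite. A one-step method with stability function $R$ and step size $\tau$ turns \eqref{ode} into
\begin{equation}\label{iteration}
 x_{k+1}=B_dx_k,\quad B_d=R(-\tau B),\quad k\in\N_0 .
\end{equation}
If $B$ is bounded and has hypocoercivity index $m$, then $1-\|e^{-tB}\|$ is of order $t^{2m+1}$ for short times \cite{AAC,AAMN}. This can be far below the discretization error, so convergence of the method does not tell us how $\|B_d^k\|$ behaves.

For the implicit midpoint rule, Arnold, Egger, Mehrmann and Nigsch \cite{AEMN} proved that $B_d$ has hypocontractivity index $m$, extending the matrix result of \cite{AAM}. They also found the leading term of $1-\|B_d^k\|$ for the single value $k=m+1$, and they suggested unbounded operators as a topic for further work. Arnold and Egger \cite{AE} then showed that the other A-stable $\theta$-methods have index $0$. Related work concerns energy identities for Pad\'e schemes \cite{SWW,JSW} and the role of $m$ in the strong stability of explicit schemes \cite{AAJ}.

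Here we treat all A-stable methods, all numbers of steps, and variable step sizes. For the midpoint rule, our main result (Theorem~\ref{th:main}) reads
\begin{equation}\label{intro-midpoint}
 \log\|B_d^k\|=(1+o(1))\prod_{j=1}^m\Big(1-\frac{j^2}{k^2}\Big)\,\log\|e^{-k\tau B}\|
 \quad\text{for }\tau\to0+,\text{ uniformly in }k\in\N .
\end{equation}
The cases $k\le m+1$ are those of \cite{AEMN}. For a general method the product is replaced by a normalized Pad\'e error constant, unless $m$ is so large that numerical viscosity enters the leading term. We determine the leading term in that case too.

Two further results hold without any restriction on the step sizes. The first is a two-sided estimate of $1-\|f(T)\|^2$, for a contraction $T$, by the Schur parameters of $f$ (Theorem~\ref{th:schur}). It is a quantitative form of a theorem of Gau and Wu \cite{GW}, and it gives the hypocontractivity index of every A-stable method. The second concerns unbounded $B$ (Theorem~\ref{th:unbounded}). If $|R(\infty)|<1$, then by time $t$ the scheme dissipates at least the energy that \eqref{ode} dissipates by time $\theta t$, up to a relative error that is exponentially small in $t/\tau$. We determine exactly for which $R$ and $\theta$ this holds.

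Section~\ref{sec:prelim} fixes the notation and collects the known results. Section~\ref{sec:index} treats the hypocontractivity index, Section~\ref{sec:decay} the decay of the discrete propagator norm, and Section~\ref{sec:unbounded} unbounded generators.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $\HH\ne\{0\}$ is a complex Hilbert space, $\B(\HH)$ is the set of bounded operators on it, $\D$ is the open unit disk and $\C_+$ is the open right half-plane. We write $\lambda_{\min}(L)$ for the bottom of the spectrum of a self-adjoint operator $L$, and $[z^n]f$ for the $n$-th Taylor coefficient of $f$ at $0$.

\begin{definition}\leavevmode
\begin{enumerate}
\item $B$ is \emph{hypocoercive} if $\|e^{-tB}\|$ decays exponentially as $t\to\infty$.
\item Let $B\in\B(\HH)$ with $B_H:=\frac12(B+B^*)\ge0$, and put $G_j:=(B^*)^jB_HB^j$. The \emph{hypocoercivity index} (HC-index) of $B$ is the least $m\in\N_0$ with $\lambda_{\min}(G_0+\dots+G_m)>0$.
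\item Let $\|B_d\|\le1$. Then $B_d$ is \emph{hypocontractive} if its spectral radius is less than $1$. In this case its \emph{hypocontractivity index} (dHC-index) is the least $n\in\N_0$ with $\|B_d^{n+1}\|<1$.
\end{enumerate}
\end{definition}

Part (iii) agrees with the usual definition by \cite[Theorem 4.5]{AEMN}. When we say that $B$ has HC-index $m$, it is understood that $B$ is bounded and $B_H\ge0$. In that case we put $C:=\sqrt{B_H}$ and define, for $0\le j\le m$ and $W\in\B(\HH)$,
\begin{equation}\label{def-mu}
 \mu_j(W):=\lim_{\delta\to0+}\inf\big\{\Re\langle Wx,x\rangle:\ \|x\|=1,\ \|CB^ix\|\le\delta\text{ for }0\le i<j\big\}.
\end{equation}
These sets are nonempty because $m$ is minimal. We call a sequence of unit vectors $x_n$ \emph{$j$-admissible} if $CB^ix_n\to0$ for $0\le i<j$. Then $\mu_j(W)$ is the smallest value of $\liminf\Re\langle Wx_n,x_n\rangle$ over all such sequences. In particular, $\gamma:=\mu_m(G_m)>0$. We also put
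\[
 c_j:=\frac{(j!)^2}{(2j)!\,(2j+1)!}.
\]
The following statements are Theorem 3.8, Theorem 4.14 and Corollary 5.2 of \cite{AEMN}. The first goes back to \cite{AAC,AAMN}.

\begin{theorem}\label{th:known}
Let $B$ have HC-index $m$, and let $B_d=(I+\frac\tau2B)^{-1}(I-\frac\tau2B)$.
\begin{enumerate}
\item $\|e^{-tB}\|=1-c_m\gamma t^{2m+1}+o(t^{2m+1})$ for $t\to0+$. In particular, $\|e^{-tB}\|<1$ for all $t>0$, and $B$ is hypocoercive and invertible.
\item $B_d$ has dHC-index $m$ for every $\tau>0$.
\item $\|B_d^{m+1}\|=1-(2m+1)!\,c_m\gamma\tau^{2m+1}+o(\tau^{2m+1})$ for $\tau\to0+$.
\end{enumerate}
\end{theorem}

We shall use (i) and (ii). Next we specify the methods.

\begin{definition}
An \emph{A-stable method} is a rational function $R$ with real coefficients such that $R(z)=1+z+\cO(z^2)$, and $|R(z)|\le1$ for $\Re z\le0$. Its degree as a rational function is denoted by $d$. Its \emph{order} $p$ is the largest integer with $R(z)=e^z+\cO(z^{p+1})$. The method is \emph{conservative} if $|R(iy)|=1$ for all $y\in\R$, and then we put $q:=\infty$. Otherwise it is \emph{dissipative}, and $q\in\N$ and $a>0$ are defined by
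\[
 |R(iy)|=1-ay^{2q}+\cO(y^{2q+2})\quad\text{for }y\to0 .
\]
\end{definition}

For example, the $s$-stage Gauss method is conservative with $d=s$ and $p=2s$, and the $s$-stage Radau IIA method is dissipative with $q=s$ and $p=2s-1$, see \cite{HW}. For $s=1$ these are the midpoint rule and the implicit Euler method. By von Neumann's inequality, $\|R(-\tau B)\|\le1$ whenever $-B$ generates a contraction semigroup.

A \emph{mesh} is a finite sequence $\bt=(\tau_1,\dots,\tau_k)$ of positive step sizes. We always write
\[
 t:=\sum_{i=1}^k\tau_i,\qquad \tau:=\max_i\tau_i,\qquad F_\bt(z):=\prod_{i=1}^kR(\tau_iz),\qquad U_\bt:=F_\bt(-B).
\]
Thus $U_\bt$ is the discrete propagator, and $U_\bt=B_d^k$ for equal steps.

\section{The hypocontractivity index of A-stable methods}\label{sec:index}

Gau and Wu \cite{GW} proved that, for $\|T\|\le1$ and a Blaschke product $f$ of degree $n$, one has $\|f(T)\|=1$ if and only if $\|T^n\|=1$. In this section we prove a quantitative version for all holomorphic $f\colon\D\to\overline\D$ and apply it to \eqref{iteration}.

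The Schur parameters $s_j$ of $f$ are defined by
\[
 f_0:=f,\qquad s_j:=f_j(0),\qquad f_{j+1}(z):=\frac{f_j(z)-s_j}{z\,(1-\overline{s_j}f_j(z))}.
\]
The recursion stops with $|s_j|=1$ exactly when $f$ is a Blaschke product of degree $j$. We put $\Omega_n(f):=\prod_{j=0}^n(1-|s_j|^2)$, with $\Omega_n(f):=0$ if the recursion stops at some $j\le n$, and $\Omega_{-1}:=1$.

We need three classical facts, see \cite[\S1.5, \S1.7, \S3.1]{Simon}. Let $\nu$ be a finite positive measure with infinite support on $\partial\D$, and let $h_j$ be the minimum of $\int|P|^2d\nu$ over the monic polynomials $P$ of degree $j$.
\begin{enumerate}[label=(\alph*)]
\item The minimizing polynomial has all its zeros in $\D$.
\item (Geronimus) If $\int\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)=\frac{1+z\varphi(z)}{1-z\varphi(z)}$ with a holomorphic $\varphi\colon\D\to\overline\D$, then $h_j=\Omega_{j-1}(\varphi)$.
\item (Heine) $Z_j:=\int\prod_{0\le i<l<j}|\zeta_i-\zeta_l|^2\,d\nu(\zeta_0)\cdots d\nu(\zeta_{j-1})=j!\,h_0\cdots h_{j-1}$, where $Z_0=1$.
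\end{enumerate}

\begin{theorem}\label{th:schur}
Let $T\in\B(\HH)$ satisfy $\|T\|\le1$ and $\|T^{n+1}\|<1$, and let $f\colon\D\to\overline\D$ be holomorphic. Then
\begin{equation}\label{schur-lower}
 1-\|f(T)\|^2\ge\frac{1-\|T^{n+1}\|^2}{4^{n+1}(n+1)^2}\;\Omega_n(f).
\end{equation}
If also $\|T^n\|=1$, then, with $M:=\max_{|\zeta|\le1}\|(I-\zeta T)^{-1}\|$,
\begin{equation}\label{schur-upper}
 1-\|f(T)\|^2\le4M^{2n+2}\,\Omega_n(f).
\end{equation}
\end{theorem}

\begin{proof}
The spectrum of $T$ lies in $\D$, so $f(T)$ is defined. Since $\Omega_n(rf)\to\Omega_n(f)$ for $r\to1-$, we may assume $\sup|f|<1$. For $\lambda\in\{1,-1\}$ consider the Herglotz representation
\[
 \frac{1+\lambda f(z)}{1-\lambda f(z)}=i\beta+\int\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta),\qquad\beta\in\R .
\]
The measure $\nu$ has a positive density and total mass $(1-|s_0|^2)/|1-\lambda s_0|^2$. The integral, divided by this mass, is the composition of $f$ with a conformal map $\D\to\C_+$ that sends $s_0$ to $1$. It therefore equals $(1+\lambda'zf_1)/(1-\lambda'zf_1)$ for some $|\lambda'|=1$. The Schur parameters of $\lambda'f_1$ are $\lambda's_1,\lambda's_2,\dots$, so (b) gives
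\begin{equation}\label{hn}
 h_n=\Omega_n(f)/|1-\lambda s_0|^2 .
\end{equation}
Let $D:=\sqrt{I-T^*T}$ and $y:=(I-\lambda f(T))x$. We insert $T$ into the Herglotz representation and take the real part of the quadratic form at $y$. This gives
\begin{equation}\label{clark}
 \|x\|^2-\|f(T)x\|^2=\int\|D(\zeta-T)^{-1}y\|^2\,d\nu(\zeta).
\end{equation}

To prove \eqref{schur-lower}, let $\|x\|=1$. If $\|f(T)x\|<|s_0|$, then $1-\|f(T)x\|^2\ge\Omega_n(f)$, which suffices. Otherwise the parallelogram identity allows us to choose $\lambda$ such that $\|y\|\ge|1-\lambda s_0|$. For distinct $\zeta_0,\dots,\zeta_n\in\partial\D$ put
\[
 w:=\prod_{i=0}^n(\zeta_i-T)^{-1}y,\qquad v_i:=\frac{D(\zeta_i-T)^{-1}y}{\prod_{l\ne i}(\zeta_l-\zeta_i)} .
\]
Lagrange interpolation of $z^j$ gives $DT^jw=\sum_i\zeta_i^jv_i$ for $0\le j\le n$. With $\delta:=1-\|T^{n+1}\|^2$ we obtain
\[
 \frac{\delta\,\|y\|^2}{4^{n+1}}\le\delta\|w\|^2\le\|w\|^2-\|T^{n+1}w\|^2=\sum_{j=0}^n\|DT^jw\|^2\le(n+1)^2\sum_{i=0}^n\|v_i\|^2 .
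\]
We multiply by $\prod_{i<l}|\zeta_i-\zeta_l|^2$ and integrate in all $n+1$ variables with respect to $\nu$. By \eqref{clark}, the result is
\[
 \frac{\delta\,\|y\|^2}{4^{n+1}}\,Z_{n+1}\le(n+1)^3Z_n\big(1-\|f(T)x\|^2\big).
\]
Now $Z_{n+1}=(n+1)h_nZ_n$ by (c), and $h_n\|y\|^2\ge\Omega_n(f)$ by \eqref{hn}. This proves \eqref{schur-lower}.

To prove \eqref{schur-upper}, choose $\lambda$ with $|1-\lambda s_0|\ge1$, so that $h_n\le\Omega_n(f)$. Let $a_1,\dots,a_n\in\D$ be the zeros of the minimizer for $h_n$, and put $P(z):=\prod_i(1-\overline{a_i}z)$. Then $\int|P|^2d\nu=h_n$. Since $\|T^n\|=1$, there is a sequence of unit vectors $w$ with $DT^jw\to0$ for $0\le j<n$. Put $y:=P(T)w$ and $x:=(I-\lambda f(T))^{-1}y$. Then $2\|x\|\ge\|y\|\ge M^{-n}$. The operator $(P(T)-P(\zeta))(\zeta-T)^{-1}$ is a polynomial in $T$ of degree less than $n$, with coefficients bounded on $\partial\D$. Hence
\[
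 \|D(\zeta-T)^{-1}y\|\le M|P(\zeta)|+o(1)
\]
uniformly in $\zeta$. So \eqref{clark} yields $(1-\|f(T)\|^2)\|x\|^2\le M^2h_n+o(1)$, and \eqref{schur-upper} follows.
\end{proof}

\begin{corollary}\label{cor:index}
Let $B$ have HC-index $m$. There is a constant $K$, depending only on $B$, such that for every A-stable method and every mesh
\[
 K^{-1}\Omega_m(f)\le1-\|U_\bt\|^2\le K\,\Omega_m(f),\qquad\text{where }f(\zeta):=F_\bt\Big(\frac{\zeta-1}{\zeta+1}\Big).
\]
In particular, $\|U_\bt\|=1$ if and only if $R$ is conservative and $kd\le m$. For every $\tau>0$, the dHC-index of $R(-\tau B)$ is $\lfloor m/d\rfloor$ if $R$ is conservative, and $0$ if $R$ is dissipative. For $m\ge1$ it equals $m$ only for the midpoint rule.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:known}(ii), both parts of Theorem~\ref{th:schur} apply to $T=(I+B)^{-1}(I-B)$ with $n=m$, and $f(T)=U_\bt$. If $R$ is conservative, then $f$ is a Blaschke product of degree $kd$. Otherwise $|f|<1$ at some point of $\partial\D$, so $f$ is not a finite Blaschke product. Finally, $(1+z/2)/(1-z/2)$ is the only conservative method with $d=1$.
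\end{proof}

\section{Decay of the discrete propagator norm for all numbers of steps}\label{sec:decay}

In this section we determine the decay of $\|U_\bt\|$ for small step sizes. For a dissipative method, the numerical viscosity is described by
\[
 \varepsilon:=a\sum_{i=1}^k\tau_i^{2q},\qquad V:=(B^*)^qB^q .
\]

\begin{theorem}\label{th:main}
Let $B$ have HC-index $m$ and let $R$ be an A-stable method. The following asymptotic formulas hold for $\tau\to0+$, uniformly over all meshes, with no restriction on $k$ or $t$.
\begin{enumerate}
\item Let $m<q$. For every mesh there are a unique rational function $F_\bt^{[m]}$ of degree at most $m$ and a unique number $\rho_m(\bt)\ge0$ such that
\begin{equation}\label{def-rho}
 F_\bt(z)-F_\bt^{[m]}(z)=(-1)^mc_m\,\rho_m(\bt)\,(tz)^{2m+1}+\cO(z^{2m+2})\quad\text{for }z\to0,
\end{equation}
and
\begin{equation}\label{main-i}
 \log\|U_\bt\|=(1+o(1))\,\rho_m(\bt)\,\log\|e^{-tB}\| .
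\end{equation}
\item Let $m\ge q$. Then
\begin{equation}\label{main-ii}
 \log\|U_\bt\|=(1+o(1))\,\log\|e^{-tB}e^{-\varepsilon V}\| .
\end{equation}
\end{enumerate}
\end{theorem}

The function $F_\bt^{[m]}$ is the diagonal Pad\'e approximant of $F_\bt$, and $(-1)^mc_m$ is the error constant of the corresponding approximant of $e^z$. So $\rho_m(\bt)$ is a quotient of two Pad\'e error constants. It depends only on $m$, $R$ and the ratios $\tau_i/t$. The theorem and the next three corollaries are proved in Subsection~\ref{sec:proof}.

\begin{corollary}\label{cor:short}
Under the assumptions of Theorem~\ref{th:main}, for $t\to0+$ and uniformly over all meshes,
\[
 1-\|U_\bt\|=(1+o(1))\cdot
 \begin{cases}
 \rho_m(\bt)\,c_m\gamma\,t^{2m+1}&\text{if }m<q,\\[2pt]
 \lambda_{\min}\big(\varepsilon V+\sum_{i=0}^mc_it^{2i+1}G_i\big)&\text{if }m\ge q.
 \end{cases}
\]
If $m\ge q$ and $k$ is fixed, then $\|R(-\tau B)^k\|=1-ak\,\mu_q(V)\tau^{2q}+o(\tau^{2q})$, and $\mu_q(V)>0$.
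\end{corollary}

\begin{corollary}\label{cor:midpoint}
For the midpoint rule with $k$ equal steps, $\rho_m=\prod_{j=1}^m(1-j^2/k^2)$, so \eqref{intro-midpoint} holds. For the $m$-stage Gauss method and any mesh, $\rho_m=1-\sum_i(\tau_i/t)^{2m+1}$.
\end{corollary}

For the midpoint rule and $k=m+1$ we have $k^{2m+1}\rho_m=(2m+1)!$, which recovers Theorem~\ref{th:known}(iii).

\begin{corollary}\label{cor:order}
Under the assumptions of Theorem~\ref{th:main}, the quotient $\log\|U_\bt\|/\log\|e^{-tB}\|$ tends to $1$ for $\tau\to0+$, uniformly over all meshes, if and only if $p\ge2m+1$. If $p\le2m$, convergence to $1$ already fails for some fixed number of equal steps.
\end{corollary}

The inequality $p\ge2m+1$ also occurs in \cite{AAJ}, as a sufficient condition for the strong stability of explicit schemes.

\subsection{An example}

\begin{example}
We take the matrix from \cite[Example 5.3]{AEMN},
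\[
 B=\begin{bmatrix}0&\frac12\\-\frac12&1\end{bmatrix}=\tfrac12I+N,\qquad N^2=0,\quad\|N\|=1 .
\]
Here $m=1$ and $c_1\gamma=\frac1{48}$. Since $\log\|I-\sigma N\|=\arsinh(|\sigma|/2)$, all norms can be computed exactly. For the midpoint rule with $\tau<4$ and $t=k\tau$,
\[
 \log\|B_d^k\|=\arsinh\frac{t}{2(1-\tau^2/16)}-2k\artanh\frac\tau4=-\frac{t^3}{48}\Big(1-\frac1{k^2}\Big)+\cO(t^5),
\]
in agreement with \eqref{intro-midpoint}. For the implicit Euler method we have $q=1$ and $\varepsilon=t\tau/2$, and
\[
 \log\|B_d^k\|=\arsinh\frac t{2+\tau}-k\log\Big(1+\frac\tau2\Big)=-\Big(\frac{t\tau}8+\frac{t^3}{48}\Big)(1+\cO(t)).
\]
The two terms are the values of the quadratic forms of $\varepsilon V$ and $c_1t^3G_1$ at a unit vector in $\ker B_H$. Numerical viscosity dominates until $t$ is of order $\sqrt\tau$.
\end{example}

\subsection{Proof of Theorem~\ref{th:main} and its corollaries}\label{sec:proof}

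For short times we compare $U_\bt$ with a rational function of $B$ whose degree is so low that its norm equals $1$. A first-order perturbation argument then gives $1-\|U_\bt\|$. The comparison function comes from a continued fraction, as in the Routh--Hurwitz test.

Near $0$ write $\log R=\omega+\eta$ with $\omega$ odd and $\eta$ even. Then $\omega(z)=z+\cO(z^3)$ and $\eta(iy)=\log|R(iy)|$. So $\eta=0$ if $R$ is conservative, and otherwise $\eta(z)=-a(-z^2)^q+\cO(z^{2q+2})$. Fix $r_0\in(0,\frac12]$ such that $\omega$ and $\eta$ are holomorphic with $|\omega(z)|+|\eta(z)|\le2|z|$ for $|z|<r_0$. On this disk put
\[
 \omega_\bt(z):=\sum_i\omega(\tau_iz/t),\qquad\eta_\bt(z):=\sum_i\eta(\tau_iz/t),\qquad g_\bt:=\tanh(\omega_\bt/2).
\]
Then $|\omega_\bt|+|\eta_\bt|\le1$, the function $g_\bt$ is odd and holomorphic, and
\begin{equation}\label{factor}
 F_\bt(\pm z/t)=e^{\eta_\bt(z)}\,\frac{1\pm g_\bt(z)}{1\mp g_\bt(z)} .
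\end{equation}

For a holomorphic function $h$ with a simple zero at $0$, let $h^\sharp(z):=h'(0)/h(z)-1/z$. This is holomorphic near $0$, and it is odd if $h$ is odd. Let $g$ be odd with real Taylor coefficients. We say that $g$ has an \emph{expansion of length $j$} if the functions $g_0:=g$ and $g_{i+1}:=g_i^\sharp$ satisfy $b_i:=g_i'(0)>0$ for $0\le i\le j$. Writing $g_i=b_izu_i$, we then have
\begin{equation}\label{cf}
 g=b_0zu_0,\qquad 1/u_i=1+b_{i+1}z^2u_{i+1}\quad(0\le i<j),
\end{equation}
where each $u_i$ is even and $u_i(0)=1$. By Lambert's continued fraction \cite{Wall}, $\tanh(z/2)$ has expansions of every length, with
\begin{equation}\label{lambert}
 b_0=\frac12,\qquad b_i=\frac1{4(4i^2-1)}\quad(i\ge1),\qquad 2b_0\cdots b_j=c_j .
\end{equation}

A sequence of functions with expansions of length $j$ is called \emph{$j$-regular} if $b_0,\dots,b_j$ are bounded, and $u_0,\dots,u_j$ are holomorphic and uniformly bounded on a fixed disk about $0$. The $b_i$ may tend to zero. In what follows we suppress the sequence index and discard finitely many terms when necessary.

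\begin{lemma}\label{lem:regular}
Consider a sequence of meshes.
\begin{enumerate}
\item If $\tau/t\to0$, then $(g_\bt)$ is $j$-regular for each $j$, and the $b_i$ converge to the values \eqref{lambert}.
\item If $R$ is conservative and $kd>j$ for all the meshes, then every $g_\bt$ has an expansion of length $j$, and $(g_\bt)$ is $j$-regular.
\item If $R$ is dissipative, then every $g_\bt$ has an expansion of length $q-1$. Along a subsequence, $(g_\bt)$ is $(q-1)$-regular and $b_0,\dots,b_{q-1}$ have positive limits.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two observations. First, suppose that odd functions with real coefficients converge uniformly near $0$ to a function with an expansion of length $j$. The operation $\sharp$ preserves such convergence on a smaller disk. Hence the sequence is $j$-regular and its $b_i$ converge to those of the limit. Since $\omega_\bt(z)=z+\cO((\tau/t)^2|z|^3)$, this proves (i).

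Second, let $\mathcal P$ be the class of functions that are holomorphic in $\C_+$ and near $0$, real for real arguments, and have nonnegative real part in $\C_+$. We claim that
\begin{equation}\label{julia}
 h\in\mathcal P,\quad h(0)=0,\quad h\not\equiv0\qquad\Longrightarrow\qquad h'(0)>0\quad\text{and}\quad h^\sharp\in\mathcal P .
\end{equation}
Indeed, $\Re h>0$ in $\C_+$ by the open mapping theorem. This excludes both a multiple zero at $0$ and $h'(0)<0$. The map $\psi(w):=h'(0)/h(1/w)$ sends $\C_+$ into itself, and $\psi(w)/w\to1$ for $w\to\infty$. Julia's lemma gives $\Re\psi(w)\ge\Re w$, which means $h^\sharp\in\mathcal P$.

(ii) Let $f_\bt(z):=F_\bt(-z/t)$. Then $g_0=g_\bt=(1-f_\bt)/(1+f_\bt)$ is an odd rational function of degree $kd$ in $\mathcal P$. The operation $\sharp$ lowers the degree by one. By \eqref{julia}, $g_0,\dots,g_j$ are nonzero odd functions in $\mathcal P$, and $b_0,\dots,b_j>0$. The poles of such a function lie on $i\R\cup\{\infty\}$ and are simple, with positive coefficients in the partial fraction expansion. So we have Foster's form
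\[
 u_i(z)=\sum_l\frac{\nu_l}{1+\sigma_lz^2},\qquad\nu_l>0,\quad\sum_l\nu_l=1,\quad\sigma_l\ge0 .
\]
Suppose that $u_i$ has no pole in $|z|<r_0$, as is true for $i=0$. Then all $\sigma_l\le r_0^{-2}$. Hence $|u_i|\le\frac43$ for $|z|\le r_0/2$, and $\Re u_i>0$ for $|z|<r_0$. If $i<j$, then \eqref{cf} shows that $u_{i+1}$ has no pole in $|z|<r_0$ either, and that $b_{i+1}=\sum_l\nu_l\sigma_l\le r_0^{-2}$. Since $b_0=\frac12$, induction gives the claim.

(iii) It suffices to prove the second assertion, since it implies the first when applied to a constant sequence. By (i) we may assume $\tau/t\ge\sigma>0$. By Montel's theorem, along a subsequence $\omega_\bt\to\omega_*$ and $\eta_\bt\to\eta_*$ locally uniformly in $|z|<r_0$, and $f_\bt\to f$ locally uniformly in the union of this disk and $\C_+$. Since $f'(0)=-1$, the limit is not constant, and so $|f|<1$ in $\C_+$. Thus $H_0:=(1-f)/(1+f)\in\mathcal P$.

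Near $0$ we have $H_0=\tanh((\omega_*-\eta_*)/2)$, while $g_\bt\to g_0:=\tanh(\omega_*/2)$. The coefficient of $z^{2q}$ in $\eta_\bt$ has modulus at least $a\sigma^{2q}$. So $H_0-g_0$ has a zero of exact order $2q$.

Suppose that $i<q$, that $H_i\in\mathcal P$, that $g_i$ is odd, and that $H_i-g_i$ has a zero of exact order $2(q-i)$. This order is even and positive, so $H_i\not\equiv0$, $H_i(0)=0$ and $H_i'(0)=g_i'(0)=b_i$. By \eqref{julia}, $b_i>0$ and $H_{i+1}:=H_i^\sharp\in\mathcal P$. Moreover,
\[
 H_{i+1}-g_{i+1}=b_i\,\frac{g_i-H_i}{g_iH_i}
\]
vanishes to exact order $2(q-i-1)$. By induction, $g_0$ has an expansion of length $q-1$, and the first observation applies.
\end{proof}

Given $j\ge1$ and positive numbers $b_0,\dots,b_{j-1}$, define
\[
 Q_j:=Q_{j-1}:=1,\qquad Q_i:=Q_{i+1}+b_{i+1}z^2Q_{i+2}\quad(0\le i\le j-2),\qquad g^{[j]}:=b_0z\,\frac{Q_1}{Q_0},
\]
and put $g^{[0]}:=0$. The polynomials $Q_i$ are even, with $Q_i(0)=1$ and $\deg Q_i\le j-i$. In particular, $g^{[j]}$ has degree at most $j$.

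\begin{lemma}\label{lem:convergent}
Along a $j$-regular sequence we have, uniformly on a fixed disk,
\begin{align}
 g-g^{[j]}&=(-1)^jb_0\cdots b_j\,z^{2j+1}\big(1+\cO(z^2)\big),\label{conv1}\\
 g-g^{[j+1]}&=\cO(z^{2j+3}).\label{conv2}
\end{align}
\end{lemma}

\begin{proof}
The functions $\tilde u_i:=Q_{i+1}/Q_i$ for $i<j$ and $\tilde u_j:=0$ satisfy \eqref{cf} with $g^{[j]}$ in place of $g$. Hence $u_i-\tilde u_i=-b_{i+1}z^2u_i\tilde u_i(u_{i+1}-\tilde u_{i+1})$, and therefore
\[
 g-g^{[j]}=(-1)^jb_0\cdots b_j\,z^{2j+1}\,(u_j-\tilde u_j)\prod_{i<j}u_i\tilde u_i .
\]
By regularity, $u_0,\dots,u_j$ and $\tilde u_0,\dots,\tilde u_{j-1}$ are all $1+\cO(z^2)$, uniformly. This gives \eqref{conv1}. For $g^{[j+1]}$ the same computation applies with $\tilde u_j=1$, and it gives \eqref{conv2}.
\end{proof}

For small $t$ we put
\[
 Y_j:=\big(I-g^{[j]}(tB)\big)\big(I+g^{[j]}(tB)\big)^{-1}.
\]
The next proposition is the perturbation argument.

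\begin{proposition}\label{prop:perturb}
Let $B$ have HC-index $m$, let $0\le j\le m$, and fix $W\in\B(\HH)$. Consider sequences of positive numbers $t\to0$ and $s\to0$, and bounded sequences of positive numbers $b_0,\dots,b_{j-1}$. If $j\ge1$, assume that
\begin{equation}\label{separation}
 s=o(b_0\cdots b_{j-1}t^{2j-1}).
\end{equation}
If $X=Y_j-sW+o(s)$ in operator norm, then $1-\|X\|=s\,(\mu_j(W)+o(1))$.
\end{proposition}

\begin{proof}
Since $Y_j\to I$, we have uniformly for unit vectors $x$
\begin{equation}\label{first-order}
 1-\|Xx\|^2=\big(1-\|Y_jx\|^2\big)+2s\,\Re\langle Wx,x\rangle+o(s).
\end{equation}
As $Y_0=I$, this settles the case $j=0$.

Let $j\ge1$, $A:=tB$ and $P:=Q_0(A)+b_0AQ_1(A)$. Then $P\to I$ and $Y_jP=Q_0(A)-b_0AQ_1(A)$. For $w\in\HH$ and $0\le i<j$ put
\[
 J_i:=\Re\langle A^{i+1}Q_{i+1}(A)w,\,A^iQ_i(A)w\rangle .
\]
The recursion for $Q_i$ gives $J_i=t^{2i+1}\|CB^iQ_{i+1}(A)w\|^2+b_{i+1}J_{i+1}$, where the last term is absent for $i=j-1$. Hence
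\begin{equation}\label{energy}
 \|Pw\|^2-\|Y_jPw\|^2=4b_0J_0=4\sum_{i=0}^{j-1}b_0\cdots b_i\,t^{2i+1}\|CB^iQ_{i+1}(A)w\|^2 .
\end{equation}

Each $B^iQ_{i+1}(A)$ is a polynomial in $B$ of degree less than $j$. By \eqref{def-mu} we can therefore choose unit vectors $w$ such that \eqref{energy} is at most $s^2$ and $\Re\langle Ww,w\rangle\to\mu_j(W)$. Inserting $x=Pw/\|Pw\|=w+o(1)$ into \eqref{first-order} gives
\[
 1-\|X\|^2\le2s\,\mu_j(W)+o(s).
\]

Conversely, choose unit vectors $x$ with $\|Xx\|^2\ge\|X\|^2-s^2$. By the last bound and \eqref{first-order}, the sum \eqref{energy} for $w=P^{-1}x$ is $\cO(s)$. By \eqref{separation} and the boundedness of the $b_i$, each weight in this sum, divided by $s$, tends to infinity. Since $Q_{i+1}(A)P^{-1}\to I$, the vectors $x$ form a $j$-admissible sequence. Also $1-\|Y_jx\|^2\ge0$ by \eqref{energy}. So \eqref{first-order} gives $1-\|X\|^2\ge2s\,\mu_j(W)+o(s)$. The claim follows because $\|X\|\to1$.
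\end{proof}

\begin{lemma}\label{lem:parts}
Along every $j$-admissible sequence,
\[
 \Re\langle(-1)^jB^{2j+1}x,x\rangle=\langle G_jx,x\rangle+o(1),\qquad\text{and}\qquad
 \langle(-B^2)^qx,x\rangle=\langle Vx,x\rangle+o(1)\quad\text{if }q\le j .
\]
\end{lemma}

\begin{proof}
For $i<j$ and $l\ge0$ we have
\[
 \langle B^{l+1}x,B^ix\rangle+\langle B^lx,B^{i+1}x\rangle=2\langle CB^lx,CB^ix\rangle\to0 .
\]
So up to $j$ factors $B$ can be moved to the second argument, each with a change of sign. We move $j$ factors in the first expression and $q$ factors in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:short}]
\emph{Step 1: the Pad\'e approximant.} Let $m<q$. Two rational functions of degree at most $m$ that are holomorphic at $0$ and differ by $\cO(z^{2m+1})$ coincide. This gives uniqueness in \eqref{def-rho}.

If $R$ is conservative and $kd\le m$, then $F_\bt^{[m]}=F_\bt$ and $\rho_m=0$, while $\|U_\bt\|=1$ by Corollary~\ref{cor:index}. The claims hold for these meshes, and we exclude them from now on. For all other meshes, $g_\bt$ has an expansion of length $m$ by Lemma~\ref{lem:regular}. Since $\eta_\bt=\cO(z^{2m+2})$, formulas \eqref{factor} and \eqref{conv1} give \eqref{def-rho} with
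\begin{equation}\label{rho-b}
 F_\bt^{[m]}(z/t)=\frac{1+g^{[m]}(z)}{1-g^{[m]}(z)},\qquad c_m\rho_m(\bt)=2b_0\cdots b_m>0 .
\end{equation}

For the uniform asymptotics it suffices to show that every sequence of meshes with $\tau\to0$ has a subsequence along which the formulas hold. So we may assume that either $t\ge t_0>0$ or $t\to0$.

\emph{Step 2: the case $t\ge t_0$.} We have $U_\bt=e^{-tB}e^Z$ with $\|Z\|=\cO(\sum_i\tau_i^2)=\cO(t\tau)$. For dissipative $R$ also $\varepsilon=\cO(t\tau)$. So the logarithms in \eqref{main-i} and \eqref{main-ii} differ from $\log\|e^{-tB}\|$ by $\cO(t\tau)$. On the other hand, submultiplicativity gives
\[
 \log\|e^{-tB}\|\le\frac t{2t_0}\log\|e^{-t_0B}\|<0 .
\]
Hence the relative differences are $\cO(\tau)$. In case (i), moreover, $\rho_m\to1$ by Lemma~\ref{lem:regular}(i) and \eqref{rho-b}. This proves both formulas.

\emph{Step 3: the case $t\to0$ and $m<q$.} By Lemma~\ref{lem:regular} we may assume that $(g_\bt)$ is $m$-regular. Put $s:=2b_0\cdots b_mt^{2m+1}$. For $m\ge1$ this satisfies \eqref{separation} with $j=m$, because $b_m$ is bounded. If $R$ is conservative, then $\eta_\bt=0$. If $R$ is dissipative, we may assume that the $b_i$ have positive limits, and then $\eta_\bt(tB)=\cO(t^{2q})=o(s)$. In both cases \eqref{factor} and \eqref{conv1} give
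\[
 U_\bt=Y_m-s\,(-1)^mB^{2m+1}+o(s).
\]
By Proposition~\ref{prop:perturb} and Lemma~\ref{lem:parts}, $1-\|U_\bt\|=s(\gamma+o(1))$. In view of \eqref{rho-b}, this is the first formula of Corollary~\ref{cor:short}. Together with Theorem~\ref{th:known}(i) it gives \eqref{main-i}.

\emph{Step 4: the case $t\to0$ and $m\ge q$.} We may assume that $\tau/t$ converges, and that $\varepsilon/t^{2i+1}$ converges in $[0,\infty]$ for each $i\in\{q,\dots,m\}$. Let $j$ be the least such $i$ with a nonzero limit, or $j:=m$ if there is none. Put
\[
 s:=\varepsilon+c_jt^{2j+1},\qquad\lambda:=\lim\varepsilon/s\in[0,1],\qquad\mu:=\mu_j\big((1-\lambda)G_j+\lambda V\big).
\]
Then $s=o(t^{2j-1})$. For $j>q$ this follows from the choice of $j$, and for $j=q$ from $\varepsilon\le at^{2q}$. Also $\mu>0$, because $B$ is invertible and $\lambda=0$ occurs only for $j=m$.

We claim that, along a subsequence, $b_0,\dots,b_{j-1}$ have positive limits and
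\begin{equation}\label{two-terms}
 U_\bt=Y_j-s\big[(1-\lambda)(-1)^jB^{2j+1}+\lambda(-B^2)^q\big]+o(s).
\end{equation}
Note that $\eta_\bt(tB)=\sum_i\eta(\tau_iB)=-\varepsilon(-B^2)^q+o(\varepsilon)$. If $\tau/t\to0$, the claim follows from Lemma~\ref{lem:regular}(i), \eqref{factor} and \eqref{conv1}. Otherwise $\varepsilon/t^{2q}$ is bounded away from zero, so $j=q$ and $\lambda=1$. Then Lemma~\ref{lem:regular}(iii) and \eqref{conv2} give $g_\bt(tB)-g^{[q]}(tB)=\cO(t^{2q+1})=o(s)$, and the claim follows again.

Proposition~\ref{prop:perturb} and Lemma~\ref{lem:parts} now give
\begin{equation}\label{step4}
 1-\|U_\bt\|=s(\mu+o(1)).
\end{equation}
The operator $e^{-tB}e^{-\varepsilon V}$ satisfies \eqref{two-terms} with $V$ in place of $(-B^2)^q$, and with $Y_j$ formed from $\tanh(z/2)$. So \eqref{step4} holds for this operator as well, which proves \eqref{main-ii}.

Finally,
\[
 \varepsilon V+\sum_{i=0}^mc_it^{2i+1}G_i=\sum_{i<j}c_it^{2i+1}G_i+s\big[(1-\lambda)G_j+\lambda V\big]+o(s).
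\]
Testing with vectors from \eqref{def-mu}, with $\delta=s$, shows that $\lambda_{\min}$ of this operator is at most $s(\mu+o(1))$. Since $s=o(t^{2j-1})$, almost minimizing unit vectors form a $j$-admissible sequence. Hence $\lambda_{\min}=s(\mu+o(1))$, and \eqref{step4} gives the second formula of Corollary~\ref{cor:short}. For a fixed number of equal steps we have $j=q$ and $\lambda=1$, which gives its last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:midpoint}]
For the midpoint rule with $k\le m$, both $\rho_m$ and the product vanish. Let $k>m$ and $x:=z/(2k)$. Euler's continued fraction for the binomial function \cite{Wall} reads
\[
 g_\bt(z)=\frac{(1+x)^k-(1-x)^k}{(1+x)^k+(1-x)^k}
 =\cfrac{kx}{1+\cfrac{(k^2-1^2)x^2}{3+\cfrac{(k^2-2^2)x^2}{5+\dotsb}}}\,.
\]
So $b_0=\frac12$ and $b_i=(1-i^2/k^2)/(4(4i^2-1))$ for $1\le i\le m$. The claim follows from \eqref{lambert} and \eqref{rho-b}.

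For the $m$-stage Gauss method, $R$ is the diagonal Pad\'e approximant of $e^z$ of degree $m$. Hence
\[
 F_\bt(z)=e^{tz}-(-1)^mc_m\sum_i(\tau_iz)^{2m+1}+\cO(z^{2m+2}).
\]
Therefore $F_\bt^{[m]}(z)=R(tz)$, and \eqref{def-rho} gives the stated value.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
If $p\ge2m+1$, then $2q\ge p+1>2m$ and $F_\bt(z)=e^{tz}+\cO(z^{2m+2})$. So Theorem~\ref{th:main}(i) applies with $\rho_m=1$.

Now let $p\le2m$. If $q\le m$, the quotient tends to infinity for $k=1$, by Corollary~\ref{cor:short}. So let $q>m$, and write $\log R(z)=z+\ell z^{p+1}+\dots$ with $\ell\ne0$. Since $p+1<2q$, the order $p$ is even. It suffices to show that $\rho_m\ne1$ for some number $k$ of equal steps, and we may normalize $t=1$.

For $k\to\infty$ we have, coefficientwise,
\[
 F_\bt(z)-e^z=\ell k^{-p}z^{p+1}e^z+o(k^{-p}).
\]
Let $P(z)/P(-z)$, with $P(0)=1$, be the diagonal Pad\'e approximant of $e^z$ of degree $m$. By \eqref{rho-b} and Lemma~\ref{lem:regular}(i), $F_\bt^{[m]}(z)=P_k(z)/P_k(-z)$ with $\deg P_k\le m$, $P_k(0)=1$ and $P_k\to P$. We subtract the Pad\'e error of $e^z$ from that of $F_\bt$, multiply by $P(-z)P_k(-z)$, and compare the coefficients of $z^{2m+1}$. The two approximants contribute a polynomial of degree at most $2m$, so
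\begin{align*}
 (-1)^mc_m(\rho_m-1)&=[z^{2m+1}]\,P(-z)P_k(-z)\big(F_\bt(z)-e^z\big)\\
 &=\ell k^{-p}\,[z^{2m-p}]\,P(z)P(-z)+o(k^{-p}).
\end{align*}
Here we used $P(-z)e^z=P(z)+\cO(z^{2m+1})$. The polynomial $P(2z)$ is a multiple of the reverse Bessel polynomial $\theta_m(z)$. The formula for the modulus of the spherical Hankel functions \cite[\S10.49(iv)]{DLMF} states that
\[
 \theta_m(iy)\theta_m(-iy)=\sum_{l=0}^m\frac{(2l)!\,(m+l)!}{4^l\,(l!)^2\,(m-l)!}\;y^{2m-2l}.
\]
Hence $[z^{2m-p}]P(z)P(-z)\ne0$, and $\rho_m\ne1$ for all large $k$.
\end{proof}

\section{Energy decay and hypocontractivity for unbounded generators}\label{sec:unbounded}

In this section $-B$ generates an arbitrary contraction semigroup. A dissipative method damps even the conservative dynamics given by a skew-adjoint $B$. So in this generality we can only ask that the scheme dissipate \emph{at least} as much energy as the equation.

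If $|R(\infty)|<1$, then $|R(iy)|=1$ holds for only finitely many $y\in\R$, and we put
\[
 v(R):=\min\{|R'(iy)|:\ y\in\R,\ |R(iy)|=1\}.
\]
We have $v(R)\le1$, and the proof below shows that $v(R)>0$. If $|R(iy)|<1$ for all $y\ne0$, as for the Radau IIA methods, then $v(R)=1$. The number $v(R)$ is the smallest group velocity of an undamped frequency. Group velocities are known to govern the observability time of time-discrete conservative systems \cite{EZ}.

\begin{theorem}\label{th:unbounded}
Let $R$ be an A-stable method and let $\theta>0$. The following are equivalent.
\begin{enumerate}
\item $|R(\infty)|<1$ and $\theta<v(R)$.
\item There are $K,\beta>0$ such that, for every generator $-B$ of a contraction semigroup on a Hilbert space, every mesh and every vector $x$,
\begin{equation}\label{transfer}
 \|x\|^2-\|e^{-\theta tB}x\|^2\le\big(1+Ke^{-\beta t/\tau}\big)\big(\|x\|^2-\|U_\bt x\|^2\big).
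\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Put $r(z):=R(-z)$ and $f(z):=F_\bt(-z)$.

(i) $\Rightarrow$ (ii). \emph{Step 1: scalar estimates.} Let $iy_1,\dots,iy_n$ be the points of $i\R$ where $|r|=1$. At such a point $|r|$ is maximal along $i\R$, so $r'/r$ is real there. It is negative, since otherwise $|r|$ would exceed $1$ at nearby points of $\C_+$. Thus $r'(iy_l)/r(iy_l)=-|r'(iy_l)|\le-v(R)<0$.

Fix $\theta'\in(\theta,v(R))$. On a small square about each $iy_l$ we have $\partial_\xi\log|r(\xi+iy)|\le-\theta'$. On the rest of the imaginary axis $|r|$ is bounded away from $1$, and $r'$ is bounded on $\C_+$. Hence there is $\delta_0>0$ with
\begin{equation}\label{strip}
 |r(z)|\le e^{-\theta'\Re z}\quad\text{for }0\le\Re z\le\delta_0 .
\end{equation}
For a large integer $N$ and a small $c>0$, the function
\[
 \alpha(z):=c\prod_{l=1}^n\Big(\frac{z-iy_l}{z+1}\Big)^N
\]
satisfies $|\alpha(iy)|^2\le1-|r(iy)|^2$ for all $y\in\R$. It is bounded on $\C_+$, and $|\alpha|^{-2}\le K$ on the line $\Re z=\delta_0$ for some $K$. We shall prove that, for every $L>0$,
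\begin{equation}\label{transfer-L}
 \|x\|^2-\|e^{-LB}x\|^2\le(1+\kappa)\big(\|x\|^2-\|U_\bt x\|^2\big),\qquad\kappa:=Ke^{2\delta_0(L-\theta't)/\tau}.
\end{equation}
The choice $L=\theta t$ then gives \eqref{transfer}.

\emph{Step 2: the shift semigroup.} Let $\mathcal K$ be a Hilbert space. On $L^2(0,\infty;\mathcal K)$, let $\cT$ be the operator that multiplies the Laplace transform $\hat u$ by $f$. Let $E$ be multiplication by the indicator function of $(0,L)$. Put $\delta:=\delta_0/\tau$. By \eqref{strip}, $|f|\le e^{-\theta'\delta t}$ on $\Re z=\delta$. Plancherel's theorem gives
\begin{align*}
 \|E\cT u\|^2&\le\frac{e^{2\delta L}}{2\pi}\int_{\Re z=\delta}\|f(z)\hat u(z)\|^2|dz|
 \le\frac\kappa{2\pi}\int_{\Re z=\delta}\|\alpha(\tau z)\hat u(z)\|^2|dz|\\
 &\le\frac\kappa{2\pi}\int_{\Re z=0}\|\alpha(\tau z)\hat u(z)\|^2|dz|
 \le\kappa\big(\|u\|^2-\|\cT u\|^2\big).
\end{align*}
The third inequality holds because $\alpha(\tau z)\hat u(z)$ lies in the Hardy space $H^2(\C_+;\mathcal K)$. The fourth holds because $|f(iy)|\le|r(i\tau y)|$, as $\tau$ is one of the steps.

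Thus $(I+E/\kappa)^{1/2}\cT$ has norm at most $1$, and so has its adjoint. This means $\cT\cT^*\le(I+E/\kappa)^{-1}=I-E/(1+\kappa)$, that is,
\begin{equation}\label{shift}
 \|Eu\|^2\le(1+\kappa)\big(\|u\|^2-\|\cT^*u\|^2\big).
\end{equation}

\emph{Step 3: general semigroups.} We use the classical translation model, see \cite{LP,SNF}. The form $\langle Bx,y\rangle+\langle x,By\rangle$ is positive semidefinite on the domain $D(B)$. Let $\mathcal K$ be the associated Hilbert space and $\iota\colon D(B)\to\mathcal K$ the canonical map. For $x\in D(B)$ put $(Jx)(s):=\iota e^{-sB}x$. Then
\[
 \|EJx\|^2=\|x\|^2-\|e^{-LB}x\|^2,\qquad\|x\|^2-\|Jx\|^2=\lim_{s\to\infty}\|e^{-sB}x\|^2 .
\]
So $J$ extends to a bounded operator $\HH\to L^2(0,\infty;\mathcal K)$ for which these identities persist. It intertwines $e^{-sB}$ with the left shift by $s$.

By partial fractions, $f$ is the Laplace transform of a finite real measure $\nu$ on $[0,\infty)$. Then $U_\bt=\int e^{-sB}d\nu(s)$, and $\cT$ is the corresponding integral of right shifts. Hence $JU_\bt=\cT^*J$. Moreover, $\|e^{-sB}U_\bt x\|\le\|e^{-sB}x\|$, because $\|U_\bt\|\le1$. Letting $s\to\infty$ we obtain
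\[
 \|x\|^2-\|U_\bt x\|^2\ge\|Jx\|^2-\|\cT^*Jx\|^2 .
\]
Now \eqref{shift} with $u=Jx$ gives \eqref{transfer-L}.

(ii) $\Rightarrow$ (i). We take all $\tau_i=1$. If $|R(\infty)|=1$, then \eqref{transfer} fails for $k=1$, $\HH=\C$ and $B=1+iy$ with $y$ large. So $|R(\infty)|<1$. Put $v:=v(R)$, and choose $y_0\in\R$ with $|r(iy_0)|=1$ and $r'(iy_0)/r(iy_0)=-v$.

We apply \eqref{transfer} to the left shift semigroup on $L^2(0,\infty)$. For $z\in\C_+$, the function $s\mapsto e^{-zs}$ is an eigenvector of $B$ with eigenvalue $z$. With $\kappa:=Ke^{-\beta k}$ it follows that the kernel
\[
 S(z,w):=\frac{(1+\kappa)\big(1-f(z)\overline{f(w)}\big)-\big(1-e^{-\theta k(z+\overline w)}\big)}{z+\overline w}
\]
is positive semidefinite on $\C_+$. For $w=iy_0+\xi$ and $\xi\to0+$ we find $S(w,w)\to k((1+\kappa)v-\theta)$. Letting $k\to\infty$ shows $\theta\le v$.

Suppose that $\theta=v$, and put $z:=iy_0+1/k$. Then $S(z,z)\le(1+\kappa)k/2$, and for $\xi\to0+$
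\[
 S(w,w)\to k\kappa v,\qquad S(z,w)\to k\Big(e^{-v}-\frac{f(z)}{f(iy_0)}+\cO(\kappa)\Big).
\]
By the Cauchy--Schwarz inequality, $f(z)/f(iy_0)-e^{-v}$ is exponentially small in $k$. However,
\[
 \frac{f(z)}{f(iy_0)}=e^{-v+k\chi(1/k)},\qquad\chi(\xi):=\log\frac{r(iy_0+\xi)}{r(iy_0)}+v\xi=\cO(\xi^2),
\]
and $\chi\not\equiv0$ because $r$ is rational. So the difference is of the exact order of a negative power of $k$. This contradiction shows $\theta<v$.
\end{proof}

\begin{corollary}\label{cor:unbounded}
Let $-B$ generate a contraction semigroup, and let $R$ be an A-stable method.
\begin{enumerate}
\item Let $B$ be unbounded and hypocoercive, and let $\tau>0$. Then $R(-\tau B)$ is hypocontractive if and only if $|R(\infty)|<1$. In this case its dHC-index is $0$.
\item Let $|R(\infty)|<1$ and $0<\theta<v(R)$, and let $K,\beta$ be as in \eqref{transfer}. If $\|e^{-sB}\|^2\le1-cs^\sigma$ for $0\le s\le s_0$, with $c,\sigma>0$, then every mesh with $t\le s_0$ satisfies
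\[
 \|U_\bt\|^2\le1-\frac{c\,(\theta t)^\sigma}{1+Ke^{-\beta t/\tau}} .
\]
If $\|e^{-sB}\|\le Me^{-\lambda s}$ for all $s\ge0$, with $\lambda>0$, then every mesh with $\tau\le\beta/(2\theta\lambda)$ satisfies $\|U_\bt\|\le(M^2+K)^{1/2}e^{-\theta\lambda t}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $|R(\infty)|<1$, apply \eqref{transfer-L} with one step and with $L$ so large that $\|e^{-LB}\|<1$. This gives $\|R(-\tau B)\|<1$. Conversely, let $T:=2(I+B)^{-1}-I$. Since $D(B)\ne\HH$, the operator $T+I$ is not surjective, so $-1$ lies in the spectrum of $T$. The spectral mapping theorem for $\zeta\mapsto R(\tau\frac{\zeta-1}{\zeta+1})$ shows that $R(\infty)$ lies in the spectrum of $R(-\tau B)$. So hypocontractivity forces $|R(\infty)|<1$.

(ii) With $\kappa:=Ke^{-\beta t/\tau}$, inequality \eqref{transfer} gives $\|U_\bt\|^2\le(\kappa+\|e^{-\theta tB}\|^2)/(1+\kappa)$. Both estimates follow.
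\end{proof}

\section*{Conclusion}

For bounded generators, the hypocontractivity index and the leading-order decay of the discrete propagator norm have been determined for every A-stable method, the latter uniformly over all meshes. A positive index $m$ is preserved only by the midpoint rule, whereas the decay itself is reproduced exactly by the methods of order at least $2m+1$, up to a relative error $o(1)$. We have not given a rate for this error, and we do not claim that the constants in Theorem~\ref{th:schur} are optimal.

For unbounded generators the midpoint rule is never hypocontractive. The methods with $|R(\infty)|<1$, in contrast, inherit short-time and long-time decay estimates in the original norm, with time slowed by any factor $\theta<v(R)$. This range of $\theta$ is optimal for \eqref{transfer}.

\end{document}
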